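\documentclass[secnumarabic,amssymb,amsmath,nobibnotes,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ham}{\mathcal{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Classification of the integrable hyperbolic potentials in scalar field cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a spatially flat universe which contains a perfect fluid of index
$0<\gamma<2$ and a scalar field with potential
$V_0[\alpha\cosh(p\phi)+\beta\sinh(p\phi)]^q$, $\alpha^2\neq\beta^2$, and we find all
cases in which the field equations have a conservation law polynomial in the momenta.
The degree of the law is arbitrary, and it need only hold locally and for one amount of
fluid. The point symmetries of the Wheeler--DeWitt equation are known to give one
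integrable pair $(|p|,q)$ for each $\gamma$. We prove that there are exactly two, except
for dust and radiation, where there are exactly three. In particular no potential with
$q<0$ is integrable. We then drop the hyperbolic ansatz and allow any analytic potential
with a positive minimum. For irrational $\gamma\in(1,2)$ the only non-constant integrable
potentials are the two hyperbolic ones. For dust, a non-degenerate minimum forces the
unified dark matter form, except at one value of the scalar mass. Finally, we give the
solutions of the integrable models and describe their approach to the de Sitter phase.
\end{abstract}

\maketitle

\section{Introduction}

A minimally coupled scalar field is the simplest dynamical model of the cosmic
acceleration \cite{CST}. Its potential is not fixed by theory. Powers of hyperbolic
functions are a frequent choice \cite{RB,SW}, and they belong to the family
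\begin{equation}
V(\phi)=V_0\left[\alpha\cosh(p\phi)+\beta\sinh(p\phi)\right]^q . \label{pot}
\end{equation}
One way to select among potentials is to require a conservation law, which allows the
field equations to be solved by quadratures. Paliathanasis, Tsamparlis, Basilakos and
Barrow \cite{PTBB} applied this rule to (\ref{pot}) in the presence of a fluid with
pressure $(\gamma-1)\rho_m$. From the Lie point symmetries of the Wheeler--DeWitt (WdW)
equation they showed that the model is integrable when
$|p|=\frac{\sqrt6}{4}(2-\gamma)$ and $q=2\gamma/(2-\gamma)$, and that for the
corresponding $\cosh$ potential the de Sitter point is the only stable one.

This condition is sufficient, but point symmetries detect only conservation laws linear
in the momenta. Other symmetry classifications also fix the degree in advance. The
quadratic laws were classified for dust in \cite{PTB}. The linear laws without fluid were
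classified by Chiba and Houri \cite{CH}, who list spatial curvature and symmetries of
higher rank as open directions. Further integrable models were constructed in
\cite{BCT,FSS,DGM}, and non-integrability was proved for polynomial potentials in
\cite{MPSS}. The restriction on the degree is a real one, because there are mechanical
systems of the same type whose first additional integral has degree four or six
\cite{Hiet}.

In this work we remove that restriction. Theorem \ref{T1} is a necessary and sufficient
condition for (\ref{pot}), with $\alpha^2\ne\beta^2$, to admit a conservation law of any
degree, for all real $p,q$ and all $0<\gamma<2$. Theorem \ref{T2} treats general analytic
potentials with a de Sitter minimum. The integrable cases turn out to be separable systems
of types long known in mechanics \cite{Hiet,RDG}. What is new is the proof that there are
no others.

We use several established ideas: the Poincar\'e--Melnikov integral, the monodromy of the
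variational equation \cite{Zig,MR}, higher variational equations \cite{MRS}, and Combot's
rigidity argument, which compares a potential with an integrable one order by order
\cite{Combot}. We prove the statements that we need directly, because our exponents may be
irrational and our conservation laws are only assumed to exist locally on one energy level.

In section \ref{SFC} we write the field equations as a mechanical system with a
homogeneous potential. Section \ref{prelim} contains the necessary conditions for
integrability, and in section \ref{class} we prove the two theorems. The exact solutions
are given in section \ref{exact} and their late-time behaviour in section \ref{dyn}.
Our conclusions are in section \ref{concl}. The longer calculations are in the appendices.

\section{Scalar-field cosmology}
\label{SFC}

In a spatially flat Friedmann--Lema\^{\i}tre--Robertson--Walker spacetime, with
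$8\pi G=1$, the field equations are the Euler--Lagrange equations of
$-3a\dot a^2+\frac12a^3\dot\phi^2-a^3V-\rho_{m0}a^{3-3\gamma}$ together with the constraint
\begin{equation}
3H^2=\tfrac12\dot\phi^2+V(\phi)+\rho_{m0}a^{-3\gamma},\qquad H=\dot a/a. \label{fried}
\end{equation}
We assume that $0<\gamma<2$, that $\rho_{m0}\ne0$ and that $V$ is analytic. The choice
$\gamma=2/3$, $\rho_{m0}=-3K$ describes a universe of spatial curvature $K$ without fluid.
We define
\begin{equation}
k=\frac{2\gamma}{2-\gamma}>0,\qquad r=a^{\frac{6}{k+2}},\qquad
\theta=\frac{\sqrt6\,\phi}{k+2},\qquad d\tau=\frac{2\sqrt3}{k+2}\,a^{3-3\gamma}dt ,
\end{equation}
and the coordinates $z=x-y=re^{-\theta}$, $w=x+y=re^{\theta}$. A prime denotes $d/d\tau$.
Up to a constant factor the Lagrangian becomes $z'w'+U+\rho_{m0}$, where
\begin{equation}
U=r^kV=z^kf(\zeta),\qquad \zeta=w/z=e^{2\theta}.
\end{equation}
The field equations are therefore those of the Hamiltonian
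\begin{equation}
\Ham=T-U,\qquad T=p_zp_w=x'^2-y'^2 ,
\end{equation}
on the level $\Ham=\rho_{m0}$. The potential $U$ is homogeneous of degree $k$. Curvature,
dust and radiation have $k=1$, $2$ and $4$.

By a \emph{conservation law} we mean a polynomial in the momenta, with coefficients that
are smooth on some open set of the minisuperspace $(a,\phi)$, which is constant along the
solutions with $\Ham=\rho_{m0}$ but is not locally constant on that level. We call the
model \emph{integrable} if it has one. The definition is independent of the lapse, and it
includes the conservation laws of \cite{PTBB,PTB}.

\section{Preliminaries}
\label{prelim}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $L=zp_z-wp_w=2(xy'-yx')$ and
$\xi=p_z/p_w$. We shall often use Pochhammer's double loop, which is the commutator of the
loops around two points. Up to a non-zero factor it gives
\begin{equation}
\oint u^{A-1}(1-u)^{B-1}du\;\propto\;\frac{1}{\Gamma(1-A)\Gamma(1-B)\Gamma(A+B)} .
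\label{poch}
\end{equation}

\subsection{The form of a conservation law}

Give weight $1$ to $z,w$ and weight $k/2$ to the momenta. The following lemma is proved in
appendix \ref{appA}.

\begin{lemma}\label{L1}
Let $V$ not be a multiple of $e^{\pm k\theta}$. If the model is integrable for one value
$\rho_{m0}\ne0$, then $\Ham$ has a first integral which is polynomial in the momenta, has
a definite weight, and is not a polynomial in $\Ham$.
\end{lemma}

From now on $F$ is such an integral of the least possible degree $n$. It is not constant
on $\Ham=1$, since by scaling it would then be a multiple of a power of $\Ham$. Its even
and odd parts are conserved separately, so we may write $F=F_0+F_1+\dots$, with $F_j$
homogeneous of degree $n-2j$ in the momenta and of degree $s+jk$ in $(z,w)$. Then
\begin{equation}
DF_0=0,\qquad DF_j=\{F_{j-1},U\},\qquad D=p_w\partial_z+p_z\partial_w . \label{rec}
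\end{equation}
The Killing tensors of the plane are polynomials in $L,p_z,p_w$ \cite{Thompson}. Hence
\begin{equation}
F_0=L^sp_w^{\,n-s}P(\xi),\qquad s\in\N_0 ,
\end{equation}
with $P$ a polynomial. The term $F_0$ is not a function of $T$ alone, or we could lower
$n$ by subtracting a multiple of $\Ham^{n/2}$. We need three further properties.

(i) If $F_j=z^{s+jk}p_w^{n-2j}\sum_ig_i(\zeta)(\xi-\zeta)^i$, the corresponding
coefficients of $DF_j$ are $(s+jk-i)g_i+dg_{i-1}/d\zeta$. So the $g_i$ follow from
(\ref{rec}) by successive quadratures, and $F$ continues analytically wherever $f$ does.

(ii) The function $\sum c^jF_j$ is an integral for the potential $cU$, and a complex shift
of $\theta$ preserves $T$. We may therefore rescale $V$ and shift $\theta$ by complex
constants.

(iii) If $U$ is continued into $cU$ along a closed path, then $F_j$ is continued into
$c^jF_j$. Indeed, let $\tilde F_j$ be the continuation. Then $\sum c^{-j}\tilde F_j-F$ is
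an integral of degree less than $n$ and of weight $s+nk/2$. No power of $\Ham$ has such a
degree and weight, so it vanishes.

\subsection{Conditions from the fluid-dominated limit}

Suppose that a branch of $f$ has a convergent expansion $\sum_jc_j(\zeta-\zeta_0)^{e_j}$
with increasing real exponents and $c_j\neq0$. The point $\zeta_0=0$ is allowed. We define
\begin{equation}
G_{\zeta_0}(\xi)=\sum_jc_j\,\psi(e_j)\,(\xi-\zeta_0)^{e_j-k-1},\qquad
\psi(e)=\begin{cases}\exp(i\pi e)/[\Gamma(-e)\Gamma(e-k)],&k\notin\N,\\
e(e-1)\cdots(e-k),&k\in\N .\end{cases}
\end{equation}
We call an exponent $e$ \emph{silent} if $\psi(e)=0$. For $k\notin\N$ this means that
$e\in\N_0$ or $k-e\in\N_0$. For $k\in\N$ it means that $e\in\{0,1,\dots,k\}$.

\begin{lemma}\label{L2}
Let the model be integrable and $G_{\zeta_0}\not\equiv0$. Then $s>0$ and
\begin{equation}
G_{\zeta_0}=C\,\xi^{\lambda}P(\xi)^{(k+1)/s}, \label{GP}
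\end{equation}
where $C\neq0$ and $\lambda$ does not depend on $\zeta_0$. In particular, the non-silent
exponents at $\zeta_0=0$ are congruent modulo $1$.
\end{lemma}

\textit{Proof.} On a complex straight line with fixed $L,p_z,p_w$ we have
$z=L/[p_w(\xi-\zeta)]$ and $d\tau=Lp_w^{-2}(\xi-\zeta)^{-2}d\zeta$. Therefore
\[
W\equiv\oint U\,d\tau=L^{k+1}p_w^{-k-2}\oint f(\zeta)(\xi-\zeta)^{-k-2}d\zeta .
\]
Take $\xi$ near $\zeta_0$. For $k\notin\N$ we use the Pochhammer loop around $\zeta_0$ and
$\xi$. It is contractible in the region $z\ne0$, $0<|\zeta-\zeta_0|<\varepsilon$, whose
fundamental group is Abelian. For $k\in\N$ we use a small circle around $\xi$, on which
$z^{s+k}$ is single-valued. In both cases $U$ and $F_1$ return to their initial branches,
and the last integral is a non-zero multiple of $G_{\zeta_0}$, by (\ref{poch}) or by
Cauchy's formula.

The free flow preserves $F_0$ and the Poisson bracket. Integrating $DF_1=\{F_0,U\}$ around
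the loop thus gives $\{F_0,W\}=0$. With $A=\xi^{(s-n)/2}P$ and
$B=\xi^{(k+2)/2}G_{\zeta_0}$ this reads $sAB_{,\xi}=(k+1)A_{,\xi}B$. If $s=0$, then $A$ is
constant and $F_0\propto T^{n/2}$, which is excluded. So $s>0$ and (\ref{GP}) follows.
$\square$

\subsection{Conditions from the de Sitter solution}

Suppose that $V=1+\frac12\Upsilon\theta^2+O(\theta^3)$ with $\Upsilon$ real. We put
\begin{equation}
\Delta=\sqrt{(k+2)^2-8\Upsilon},\qquad \delta=\frac{k+2-\Delta}{4},\qquad
\text{so that}\quad \Upsilon=\delta(k+2-2\delta). \label{delta}
\end{equation}
Let $\nu\ge0$ be the multiplicity of $\xi=1$ as a root of $P$.

\begin{lemma}\label{L3}
Let the model be integrable.

(a) If $\Delta$ is not real, or if $k$ is rational and $\Delta$ is irrational, then $s=0$
and $2/k$ is an odd integer.

(b) If $\Delta$ is real, then $\delta\le1$. If also $s>0$, then $\delta\le\nu/(s+\nu)$.

(c) If $k>2$, $k\notin\{\frac52,3,4,5\}$ and $\Upsilon\ge0$, then
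$\Upsilon\in\{0,\,k,\,\frac{k+1}2\}$.
\end{lemma}

For integer $k$, part (c) agrees with the Morales--Ramis table \cite{MR}. The inequality in
(b) is what links the de Sitter solution to Lemma \ref{L2}.

\textit{Proof.} On $\Ham=1$ there is the solution $y=0$, $x'=v\equiv\sqrt{1+u}$, where
$u=x^k$. Its variational equation is
\begin{equation}
y''=\tfrac12(k-\Upsilon)x^{k-2}y . \label{VE}
\end{equation}
In the variable $u$ this equation is hypergeometric. Its exponents are $(0,1/k)$ at $u=0$
and $(0,1/2)$ at $u=-1$. At infinity the solutions behave as $x^{1-\delta}$ and
$x^{1-\delta-\Delta/2}$, up to logarithms. Let $M_0,M_{-1},M_\infty$ be the monodromy
matrices.

Eliminate $x'$ by $\Ham=1$ and expand $F$ in $(y,y')$. The first non-constant term is a form
of some degree $d\ge1$ which is conserved by (\ref{VE}). It is therefore a product
$\prod_{i=1}^d(y_iy'-y_i'y)$, where the $y_i$ are non-zero solutions. By the homogeneity of
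the $F_j$, its coefficient of $y'^d$ has the form
\begin{equation}
y_1y_2\cdots y_d=x^sv^{l}\,\Pi(u), \label{prod}
\end{equation}
with $\Pi$ a polynomial and $l\in\Z$. The left side is finite at $v=0$, so we may take
$l\ge0$. The monodromy multiplies (\ref{prod}) by constants, and hence it permutes the lines
$\mathbb{C}y_i$.

(a) The eigenvalue ratio $\exp(i\pi\Delta/k)$ of $M_\infty$ is not a root of unity. So each
$y_i$ lies on one of its two eigenlines. If $M_0$ fixed such a line, then so would $M_{-1}$,
and we would have $\exp(i\pi\Delta/k)=-\exp(\pm2\pi i/k)$. This contradicts the hypothesis.
Thus $M_0$ exchanges the two lines, its trace $1+\exp(2\pi i/k)$ vanishes, and $2/k$ is odd.
The solution that vanishes at $x=0$ is an eigenvector of $M_0$, so it is not among the $y_i$.
Then (\ref{prod}) gives $s=0$.

(b) Letting $x\to+\infty$ in (\ref{prod}) gives $s\le d(1-\delta)$. As $u\to0$ at fixed
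$(y/x,y')$, the function $x^{-s}F$ tends to $x^{-s}F_0$, which vanishes to order exactly
$s+\nu$. For $s>0$ this implies $d\le s+\nu$.

(c) By (a) and (b), $0\le\delta\le1$. A subgroup of $PGL_2(\mathbb{C})$ with a finite orbit
either has an orbit of at most two points or is finite. By Klein's classification, in the
absence of such an orbit it is $A_4$, $S_4$ or $A_5$. The projective order of $M_0$ is the
numerator of $k$, or is infinite, so it is at least $6$. Hence there is an orbit of at most
two points, and these are eigenlines of $M_0$.

Let $y_a=1+O(u)$ and $y_b=x(1+O(u))$ span those eigenlines. One of $y_a$, $y_b/x$, $y_ay_b/x$
then has the form $v^l\Pi(u)$ with $l\geq0$. Each is $O(x\ln^2x)$ at infinity, whereas a
non-constant $v^l\Pi(u)$ grows at least as $x^{k/2}$. So $y_a=1$, or $y_b=x$, or $y_ay_b=x$.
The first two cases give $\Upsilon=k$ and $\Upsilon=0$. A product $Q$ of two solutions of
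$y''=\mathcal{J}y$ obeys $Q'''=4\mathcal{J}Q'+2\mathcal{J}'Q$, and for $Q=x$ this gives
$\Upsilon=(k+1)/2$. $\square$

\subsection{Further obstructions}

The next three lemmas are proved in appendices \ref{appB}, \ref{appC} and \ref{appD}.

\begin{lemma}\label{L4}
Let the model be integrable.

(a) If $V$ has a zero of integer order $q\ge3$ at a complex value of $\theta$, then $q=k$,
or $q=2k+2$, or $q=3$ and $k\in\{\frac17,\frac67\}$.

(b) If $V=\cosh^q\theta$ with $q<0$ and $(k-q)/2\in\N$, then $q=-2/(2j+1)$ for some
$j\in\N$.
\end{lemma}

\begin{lemma}\label{L5}
If $k\notin\N$ and $b\in\N_0$, then $U=z^{k-b}w^b+z^bw^{k-b}$ is not integrable.
\end{lemma}

\begin{lemma}\label{L6}
Let $V=V_*+c\,\theta^N+O(\theta^{N+1})$ with $c\ne0$ and $N\ge3$. The model is not
integrable in the following cases.

(a) $k>2$, $V_*$ is one of $1$, $\cosh^k\theta$, $\cosh^{2k+2}(\theta/2)$, and either $k$
is irrational or $N=4<k$.

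(b) $k=2$ and $V_*=\cosh^2\theta-\omega^2\sinh^2\theta$, with $0<\omega<1$ and
$\omega\ne\frac12$.
\end{lemma}

\section{Conservation laws of the field equations}
\label{class}

\begin{theorem}\label{T1}
Let $0<\gamma<2$, $\rho_{m0}\ne0$, $V_0pq\ne0$ and $\alpha^2\ne\beta^2$. The model with
potential (\ref{pot}) is integrable if and only if it appears in Table \ref{tab}.
\end{theorem}

\begin{table}[h]
\caption{The integrable hyperbolic potentials. The number $m$ is defined by
$|p|\phi=m\theta$. Case I is the result of \cite{PTBB}.}
\label{tab}
\begin{tabular}{cccccc}\hline\hline
Case & $\gamma$ & $|p|$ & $q$ & $m$ & Degree of the law\\ \hline
I & any & $\frac{\sqrt6}{4}(2-\gamma)$ & $\frac{2\gamma}{2-\gamma}=k$ & $1$ & $1$\\
II & any & $\frac{\sqrt6}{8}(2-\gamma)$ & $\frac{2(2+\gamma)}{2-\gamma}=2k+2$ & $\frac12$ & $2$\\
III & $1$ & $\frac{\sqrt6}{2}$ & $1$ & $2$ & $2$\\
IV & $\frac43$ & $\frac{\sqrt6}{3}$ & $1$ & $2$ & $2$\\ \hline\hline
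\end{tabular}
\end{table}

The four conservation laws are given in section \ref{exact}. Here we assume that the model
is integrable and prove that it is in the table. Since $\alpha^2\ne\beta^2$, property (ii)
allows us to take $V=\cosh^q(m\theta)$. Then
\begin{equation}
\Upsilon=qm^2,\qquad f\propto\zeta^\sigma(1+\zeta^m)^q=\sum_i\binom qi\zeta^{e_i},\qquad
e_i=\sigma+mi,\qquad k=2\sigma+mq . \label{f}
\end{equation}

\subsection{The case $q\notin\N$}

All the binomial coefficients in (\ref{f}) are non-zero, and a large exponent can be silent
only if it is an integer. By Lemma \ref{L2}, the large non-integer $e_i$ are congruent
modulo $1$. Hence
\begin{equation}
m\in\N,\qquad\text{or}\qquad m\in\tfrac12+\N_0\ \text{ and }\ 2\sigma\in\Z . \label{half}
\end{equation}
Let $\zeta_0$ be a zero of some branch of $1+\zeta^m$. The exponents of $f$ at $\zeta_0$
lie in $q+\N_0$ and begin with $q$.

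\subsubsection{The exponent $q$ is not silent}

By (\ref{GP}) we have $s>0$ and
\begin{equation}
q-k-1=(k+1)\nu_0/s\ge0, \label{nu0}
\end{equation}
where $\nu_0$ is the multiplicity of $\zeta_0$ in $P$. Lemma \ref{L3} shows that $\Delta$
is real and $0<\delta<1$. Then $qm^2=k\delta+2\delta(1-\delta)<k+1\le q$, so $m<1$. By
(\ref{half}), $m=\frac12$ and $q-2k=-4\sigma$ is an even integer.

For $m=\frac12$ the zero is $\zeta_0=1$, on the second branch, so $\nu_0=\nu$. Lemma
\ref{L3}(b) and (\ref{nu0}) give $q(1-\delta)\ge k+1$. Put $\epsilon=1-2\delta\in(-1,1)$.
By (\ref{delta}), $q=2(1-\epsilon)(k+1+\epsilon)$, and the inequality becomes
$\epsilon\ge\epsilon^2(k+1+\epsilon)$. Thus $\epsilon\ge0$ and $\epsilon(k+1+\epsilon)\le1$.
The even integer $2k+2-q=2\epsilon(k+\epsilon)$ therefore lies in $[0,2)$, and it vanishes.
This is case II.

\subsubsection{The exponent $q$ is silent}

Now $k\notin\N$ and $k-q\in\N_0$, so $q\notin\Z$. We first show that $m=1$ and
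$\sigma\in\N_0$. The non-silent exponents at $\zeta_0$ lie in $k+1+\N_0$. So $G_{\zeta_0}$
is holomorphic at $\zeta_0$, and termwise integration gives
\begin{equation}
f=(\zeta-\zeta_0)^q\,\Pi(\zeta)+C\int_{\zeta_0}^{\zeta}G_{\zeta_0}(\xi)(\zeta-\xi)^kd\xi,
\label{inv}
\end{equation}
with $\Pi$ a polynomial. If $G_{\zeta_0}\equiv0$ for some $\zeta_0$, then $f$ is
holomorphic at $0$ and has only one finite singular point. This gives $\sigma\in\N_0$ and
$m=1$.

Otherwise (\ref{GP}) holds at every $\zeta_0$. Its right side is then holomorphic at every
singular point $\zeta_0\neq0$ of $f$. It is also holomorphic at all other $\xi\ne0$, because
the loop which defines $G_{\zeta_0}$ can be deformed as $\xi$ moves. So it is a power of
$\xi$ times a polynomial. By (\ref{inv}), $f$ has only one singular point besides $0$ and
$\infty$, which forces $m=1$ or $m=\frac12$. If $m=\frac12$, then $k-q/2$ and $k-q$ are both
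integers, contrary to $q\notin\Z$. So $m=1$. By Lemma \ref{L2} the series $G_0$ has finitely
many terms, so the large $e_i$ are integers. Hence $\sigma=(k-q)/2\in\N_0$.

The value $\sigma=0$ is case I. It remains to exclude $\sigma\ge1$.

If $q>0$, then $k>2$. For $k\ne\frac52$, Lemma \ref{L3}(c) requires $q=(k+1)/2$, that is
$q=2\sigma+1$, which is an integer. For $k=\frac52$ we have $q=\frac12$ and
$\Delta^2=65/4$, contrary to Lemma \ref{L3}(a).

If $q<0$, Lemma \ref{L4}(b) gives $q=-2/l$ with $l\ge3$ odd. Then $k\ge\frac43$ and
$k\ne2$, so $2/k$ is not an odd integer. We have $(l\Delta/2)^2=R^2+4l$, where
$R=l(\sigma+1)-1\ge2l-1$. This integer has the parity of $R^2$ and lies strictly between
$R^2$ and $(R+2)^2$. So $\Delta$ is irrational, contrary to Lemma \ref{L3}(a).

\subsection{The case $q\in\N$}

Here $f$ is a finite sum, with $0\le i\le q$ and $e_i+e_{q-i}=k$.

\subsubsection{Some exponent $e_i$ is not silent}

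By Lemma \ref{L2}, $s>0$ and $G_0$ vanishes at $\xi=1$ to the integer order
$\mu=(k+1)\nu/s$. By Lemma \ref{L3}, $\Delta$ is real and $0<\delta\le\mu/(k+1+\mu)$. Hence
$\mu\ge1$ and
\begin{equation}
qm^2<(k+2)\delta\le\mu .
\end{equation}
A sum of distinct powers which vanishes to order $\mu$ at $\xi=1$ has at least $\mu+1$
terms, by the Vandermonde determinant. The corresponding $e_i$ are congruent modulo $1$. So
$m=m_1/m_2$ in lowest terms, with $\mu m_2\le q$, and therefore $m_1^2<m_2\le q$.

The $e_i$ fill $m_2$ classes modulo $1$. All but one of these consist of silent exponents,
which are congruent to $0$ or $k$. Thus $m_2\le3$, and $m=\frac12$ or $m=\frac13$. If
$m=\frac13$, then $q\ge3$ and $k\equiv\pm\frac13\pmod1$, contrary to Lemma \ref{L4}(a).

So $m=\frac12$. Some $e_i$ is silent, so either $e_i$ or $e_{q-i}$ is an integer, and all
the exponents lie in $\frac12\Z$. If $q=2$, then $k=2e_1\in\N$ and $\Delta^2=(k+2)^2-4$. If
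$q\ge3$, Lemma \ref{L4}(a) leaves case II or $q=k$, and in the latter case
$\Delta^2=(k+1)^2+3$. Neither value of $\Delta^2$ is a square for $k\in\N$. Since $s>0$,
Lemma \ref{L3}(a) leaves only case II.

\subsubsection{All exponents are silent and $k\notin\N$}

For each $i$, exactly one of $e_i,e_{q-i}$ lies in $\N_0$. So $q$ is odd, and Lemma
\ref{L5} excludes $q=1$. For $q\ge3$ the progression $e_i$ fills exactly the two classes
$0$ and $k$. Hence $m$ and $k$ lie in $\frac12+\N_0$, and Lemma \ref{L4}(a) gives $q=2k+2$.
One of $e_0,e_1$ is a non-negative integer, so $\sigma\ge-m$. Then
$k=2\sigma+mq\ge m(q-2)=2mk$, and $m=\frac12$. This is case II.

\subsubsection{All exponents are silent and $k\in\N$}

Now $m\in\N$ and $\sigma\in\N_0$, so $k\ge mq$. For $q\ge3$, Lemma \ref{L4}(a) gives $q=k$
and $m=1$, which is case I. Let $q\le2$. If $k\le2$, then $\sigma=0$ and we obtain case I or
case III.

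If $k\ge3$, Lemma \ref{L3} shows that $\Delta$ is an integer and $0<\delta\le1$. Since
$\Delta$ has the parity of $k$, we have $\delta=1$ or $\delta=\frac12$, that is, $qm^2=k$ or
$qm^2=(k+1)/2$. For $k=3,4$ the only solution with $q\le2$ and $k-mq$ even is case IV. For
$k>4$ we use
\[
\cosh^q(m\theta)=1+\frac{\Upsilon}{2}\theta^2+\frac{\Upsilon^2}{24}\Big(3-\frac2q\Big)\theta^4+\dots
\]
As $q\le2$, the potential first differs from $\cosh^k\theta$ or from
$\cosh^{2k+2}(\theta/2)$ at order $N=4$. Lemma \ref{L6}(a) excludes it. This completes the
proof of necessity in Theorem \ref{T1}. $\square$

\subsection{General potentials with a de Sitter minimum}

\begin{theorem}\label{T2}
Let $V$ be real analytic on an interval, with a local minimum at $\phi=0$ and $V(0)>0$.
Suppose that the model is integrable for some $\rho_{m0}\ne0$.

(a) If $\gamma\in(1,2)$ is irrational, then $V/V(0)$ is $1$, $\cosh^k\theta$ or
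$\cosh^{2k+2}(\theta/2)$.

(b) If $\gamma=1$ and $V_{,\phi\phi}(0)/V(0)\notin\{0,\frac9{16}\}$, then $V$ has the
unified dark matter form $V_1+V_2\cosh^2(\sqrt6\,\phi/4)$.
\end{theorem}

\textit{Proof.} We normalise $V(0)=1$. In (a), $k>2$ is irrational. By Lemma \ref{L3}(c),
$V$ agrees through second order with one of the three listed functions. By Lemma
\ref{L6}(a) it agrees with that function to all orders.

In (b), $k=2$ and $G_1$ is the third derivative of $f$. If $G_1\equiv0$, then $U$ is a
quadratic form, and $V_{,\phi}(0)=0$ gives the stated potential. Otherwise $s>0$, and Lemma
\ref{L3} gives $\Upsilon=2-2\omega^2$ with $\omega=1-\delta\in(0,1)$. Lemma \ref{L6}(b)
forces $\omega=\frac12$. Then $V_{,\phi\phi}(0)=\frac38\Upsilon=\frac9{16}$, which was
excluded. $\square$

The exception $9/16$ is needed, since case II with dust has this value. When the frequency
$\omega$ is non-resonant, the analogue of (b) for meromorphic integrals is due to Duval and
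Maciejewski \cite{DM}. The argument above also covers the rational $\omega\ne\frac12$ in
$(0,1)$.

\section{Exact solutions}
\label{exact}

We now verify that the four cases are integrable, taking $p>0$. The dust instances of II and
III are among the potentials of \cite{PTB}. Case IV and the instance $\gamma=2/3$ of II are
contained in the model of \cite{BCT}.

In case I, $U=V_0(\alpha x+\beta y)^k$ and $\beta p_x-\alpha p_y$ is conserved. The solution
is given in \cite{PTBB}.

In case II, a real shift of $\phi$ brings the potential to the form
$V_1\cosh^q(\theta/2)+V_2\sinh^q(\theta/2)$ with $V_1V_2=0$, after reversing $\phi$ if
necessary. We introduce the parabolic coordinates and time
\begin{equation}
X=\sqrt r\cosh\frac\theta2,\qquad Y=\sqrt r\sinh\frac\theta2,\qquad d\tau=2r\,d\eta .
\label{parab}
\end{equation}
The constraint becomes $X_\eta^2-Y_\eta^2=V_1X^q+V_2Y^q+\rho_{m0}(X^2-Y^2)$, and the
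equations separate:
\begin{equation}
X_\eta^2=I+\rho_{m0}X^2+V_1X^q,\qquad Y_\eta^2=I+\rho_{m0}Y^2-V_2Y^q . \label{sep}
\end{equation}
The constant $I$ is a quadratic conservation law. The general solution follows from these two
quadratures and from
\begin{equation}
a=(X^2-Y^2)^{\frac{k+2}{6}},\qquad \phi=\frac{k+2}{\sqrt6}\ln\frac{X+Y}{X-Y},\qquad
dt=\frac{k+2}{\sqrt3}(X^2-Y^2)^{k/2}d\eta .
\end{equation}
For the $\cosh$ potential, $Y=c_1e^{\sqrt{\rho_{m0}}\eta}+c_2e^{-\sqrt{\rho_{m0}}\eta}$ and
$I=-4\rho_{m0}c_1c_2$. The WdW equation separates in the same coordinates, because
$\partial_z\partial_w=(\partial_X^2-\partial_Y^2)/(16r)$.

In cases III and IV we write $V=Ae^{2\theta}+Be^{-2\theta}$ with $AB\neq0$. The equations
$z'=p_w$, $w'=p_z$, $p_z'=U_{,z}$, $p_w'=U_{,w}$ then conserve
\begin{align}
I_{\rm III}&=Ap_z^2+Bp_w^2-4ABzw,\\
I_{\rm IV}&=Ap_z^2+Bp_w^2-\tfrac12\left(A^2w^4+6ABz^2w^2+B^2z^4\right).
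\end{align}
For $V=V_0\cosh2\theta$ the potentials are $U=V_0(x^2+y^2)$ and $U=V_0(x^4-y^4)$, so that
$x(\tau)$ and $y(\tau)$ are elementary in case III and elliptic in case IV.

\section{Dynamical analysis}
\label{dyn}

Every entry of Table \ref{tab} has $q>0$. The potential of \cite{RB}, which gives the scalar
field a constant index $0<\gamma_\phi<\gamma$ on a special solution, is a power of $\sinh$
with $q=-2\gamma_\phi/(\gamma-\gamma_\phi)<0$. It therefore has no conservation law of any
degree, whatever the values of $\gamma_\phi$ and $\gamma$.

In \cite{PTBB} the stability of the de Sitter point was checked for case I. We can now deduce
it from integrability alone. Let the model be integrable, with $\alpha>|\beta|$, $V_0>0$ and
$\rho_{m0}>0$. Since $q>0$, the potential grows at infinity and its only critical point is a
positive minimum $\phi_0$. A standard argument (cf.\ \cite{Rendall}) then applies. On an
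initially expanding solution, (\ref{fried}) gives $H\ge\sqrt{V(\phi_0)/3}$, while
$2\dot H=-\dot\phi^2-\gamma\rho_m\le0$. So $(\phi,\dot\phi,\rho_m)$ remains bounded, and by
LaSalle's principle its limit set satisfies $\dot\phi=\rho_m=V_{,\phi}=0$. Every expanding
solution therefore tends to the de Sitter point.

Near that point the modes of $\phi-\phi_0$ decay as $a^{-6\delta_\pm/(k+2)}$, where
$\delta_\pm=(k+2\pm\Delta)/4$. The pairs $\{\delta_+,\delta_-\}$ are $\{1,\frac k2\}$,
$\{\frac12,\frac{k+1}2\}$, $\{1+i,1-i\}$ and $\{1,2\}$ in cases I to IV. Thus case III is the
only one of these models in which the field oscillates about its minimum.

\section{Conclusions}
\label{concl}

We have replaced the sufficient condition of \cite{PTBB} by a necessary and sufficient one,
valid for conservation laws of every degree and for every fluid with $0<\gamma<2$. The
integrable hyperbolic potentials form two one-parameter families and two isolated cases. Each
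has a law of degree at most two, so Killing tensors of higher rank cannot select any further
member of the family. For irrational $\gamma\in(1,2)$ the hyperbolic form need not be assumed:
for a non-constant potential it follows from integrability and the existence of a de Sitter
minimum.

Our results concern conservation laws polynomial in the momenta, and they do not exclude
integrals of other kinds. We have not classified the pure exponentials $\alpha=\pm\beta$, for
which several solvable cases are known \cite{DGM}, or the flat models without fluid. The
extension of Theorem \ref{T2} to the remaining values of $\gamma$, and to the two excluded
masses for dust, also remains open.

\appendix

\section{Proof of Lemma \ref{L1}}
\label{appA}

We rescale $U$ and $\tau$ so that $\rho_{m0}=1$, and put $\Omega=1+U$. We may assume that the
conservation law has a definite parity in the momenta. On $p_zp_w=\Omega$ it has the unique
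form
\begin{equation}
I=\sum_{l\ge0}A_lp_z^l+\sum_{l>0}B_lp_w^l,\qquad l\le n,\quad l\equiv n\pmod 2. \label{red}
\end{equation}
Multiplying the terms by powers of $p_zp_w/\Omega$ identifies the space $\mathcal K$ of
conserved expressions (\ref{red}) with the Killing tensors of rank $n$ of $\Omega\,dz\,dw$. The
components of a Killing tensor and their derivatives up to order $n$ obey a closed first-order
linear system, whose coefficients are polynomials in the Christoffel symbols and their
derivatives \cite{Wolf}. So $\mathcal K$ is finite-dimensional, and its elements continue
analytically along all paths on which $\Omega$ is holomorphic and non-zero.

Let $\ln r$ range over $\mathbb C$, and let $\theta$ range over a small disc on which
$V(k^2V^2-V_{,\theta}^2)\ne0$. Then $U_{,z}U_{,w}\ne0$. We claim that $A_l,B_l$ extend
holomorphically across $\Omega=0$. Near a point with $p_z=p_w=\Omega=0$ the constraint surface
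has coordinates $(p_z,p_w,\theta)$. The trajectory through this point has
$\Omega\simeq U_{,z}U_{,w}\tau^2\ne0$ for small $\tau\ne0$. Pulling any branch of $I$ back
along the flow extends it holomorphically to a neighbourhood of the point. We expand it in
$p_z,p_w$ and replace $p_zp_w$ by $\Omega$. This gives (\ref{red}) with holomorphic
coefficients, as claimed. Hence $A_l,B_l$ are entire in $\ln r$.

The shift $\ln r\to\ln r+2\pi i/k$, at fixed $\theta,p_z,p_w$, maps trajectories to
trajectories and so acts on $\mathcal K$. Take an eigenvector of this action on $\mathcal K$
modulo constants. After adding a constant, it has the form $I=r^s\hat I$ or
$I=c\ln r+\hat I$, where $\hat I$ is a single-valued function of $u=r^k\ne0$. In the
coordinates $(\ln r,\theta)$, the Christoffel symbols and their derivatives are bounded as
$u\to0$ and $u\to\infty$. By Gronwall's inequality $\hat I$ has at most power growth there, so
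it is a Laurent polynomial in $u$.

The part of $I$ of lowest order in $u$ is conserved by the free motion, so its coefficients
are polynomials in $z,w$. In the second form this excludes negative powers of $u$, and then it
gives $c=0$. Thus $I=\sum_{j=0}^Jr^{s+jk}I_j(\theta,p_z,p_w)$ for a suitable $s$. By scaling,
\[
E^{s/k+J+n/2}\,I\big(E^{-1/k}r,\theta,E^{-1/2}p_z,E^{-1/2}p_w\big)
\]
is conserved on $\Ham=E$. It is a polynomial in $E$. Replacing $E$ by $\Ham$ gives a first
integral of definite weight which is not constant on $\Ham=1$. $\square$

\section{Proof of Lemma \ref{L4}}
\label{appB}

\subsection{Zeros of the potential}

We shift the zero to $\theta=0$ and normalise $U=\frac2qx^{k-q}y^q[1+O(y/x)]$. On $\Ham=1$ we
use $x$ as time and put $x=\Lambda X$, $y=\epsilon\Lambda Y$, with $\Lambda^k=\epsilon^{2-q}$.
Then $U=O(\epsilon^2)$, and as $\epsilon\to0$ the equation of motion tends to the
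Emden--Fowler equation
\begin{equation}
Y_{XX}=-X^{k-q}Y^{q-1}. \label{EF}
\end{equation}
The function $\Lambda^{-s}F$ is a Laurent series in $\epsilon$ with finitely many negative
powers. Its coefficients are polynomials in $Y,Y_X$, and the first non-constant one is a first
integral of (\ref{EF}).

Put $\kappa=(q-k)/(q+2)$, $Y=X^\kappa Z$ and $dS=X^{-2\kappa}dX$. Then (\ref{EF}) becomes
\begin{equation}
Z_{SS}=-Z^{q-1}-c(S)Z^{j-1}, \label{ZS}
\end{equation}
with $j=2$ and $c=\kappa(\kappa-1)X^{4\kappa-2}$. When $q=3$ we also absorb $c/2$ in $Z$. This
gives (\ref{ZS}) with $j=1$ and with $c$ replaced by $-(c^2/4+c_{SS}/2)$. We show that a
non-constant polynomial integral $\Phi(Z,Z_S;S)$ of (\ref{ZS}) requires $c_S=0$.

Give weights $2$ and $q$ to $Z$ and $Z_S$, and let $h=Z_S^2/2+Z^q/q$. The Hamiltonian vector
field $\mathcal X$ of $h$ raises weights by $q-2$, and its polynomial kernel consists of the
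polynomials in $h$. The image of $\mathcal X$ has zero integral against $dZ/Z_S$ on closed
cycles of $h={\rm const}$. On the cycle around two adjacent turning points,
\begin{equation}
\oint \frac{Z^l\,dZ}{Z_S}=2\left(1-e^{2\pi i(l+1)/q}\right)\int_0^{(qh)^{1/q}}\frac{Z^l\,dZ}{Z_S}\neq0
\qquad\text{for } l=0,\,j. \label{per}
\end{equation}

The highest-weight part of $\Phi$ is $A(S)h^N$ with $N\ge1$. The terms of weight $2qN$ in
$d\Phi/dS=0$ show that $A_Sh^N$ is in the image of $\mathcal X$. By (\ref{per}) $A$ is
constant, say $1$. Let $\hat h=h+cZ^j/j$ and $\Psi=\Phi-\hat h^N$. Then
$d\Psi/dS=-N\hat h^{N-1}c_SZ^j/j$, which has weight at most $\varpi=2q(N-1)+2j$. If the top
weight of $\Psi$ were in $[\varpi,2qN)$, its top part would be in the kernel of $\mathcal X$.
This is impossible, because that interval contains no multiple of $2q$. So the terms of weight
$\varpi$ show that $c_Sh^{N-1}Z^j$ is in the image of $\mathcal X$, and (\ref{per}) gives
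$c_S=0$.

For $q\ge4$ we obtain $\kappa\in\{0,\frac12,1\}$, that is $q=k$, $q=2k+2$ or the excluded value
$k=-2$. For $q=3$ and $\kappa\ne\frac12$ the original coefficient is $c=c_0/S^2$, with
$c_0=\kappa(\kappa-1)/(1-2\kappa)^2$. The shifted coefficient is $-(c_0^2/4+3c_0)S^{-4}$. The
only new solution is $c_0=-12$, which gives $\kappa=\frac37,\frac47$ and $k=\frac67,\frac17$.
These are known solvable cases of (\ref{EF}) \cite{PZ}. $\square$

\subsection{Negative powers}

After a complex shift, $U=(x^2-y^2)^\sigma y^q$ with $\sigma=(k-q)/2\ge1$. By properties (i)
and (iii), $y^{-jq}F_j$ is meromorphic at $y=0$. It is in fact holomorphic, by induction on
$j$: a leading power $y^e$ with $e<jq$ would give a term of order $y^{e-1}$ in $DF_j$, whereas
the right side of (\ref{rec}) is $O(y^{jq-1})$. With $\epsilon=y/x$ and $Z=x^{2\sigma}y^q$ we
can therefore write $F=x^s(\Phi+\epsilon\Phi_1+\dots)$, where $\Phi,\Phi_1$ are polynomials in
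$x',y',Z$.

Let $\mathcal X=qZ(y'\partial_Z-\frac12\partial_{y'})$. The leading order of $F'=0$ is
$\mathcal X\Phi=0$. So $\Phi$ is a polynomial in $x'$ and $h=y'^2+Z$, and
$x^s\Phi(x',y'^2)=F_0|_{y=0}\ne0$. The next order is
\[
(y'+\mathcal X)\Phi_1+sx'\Phi+\sigma Z\,(2x'\Phi_{,h}+\Phi_{,x'})=0 .
\]
Write the part of $\Phi_1$ which is odd in $y'$ as $y'\sum_jc_j(x',h)Z^j$. We have
\[
(y'+\mathcal X)(y'Z^j)=(1+jq)hZ^j-(1+jq+q/2)Z^{j+1}.
\]
Suppose that $q\ne-2/(2j+1)$ for all $j\ge1$. The highest power of $Z$ then shows that $c_j=0$
for $j\ge1$. Eliminating $c_0$ gives
\[
(q+2)s\,x'\Phi+2\sigma h\,(2x'\Phi_{,h}+\Phi_{,x'})=0 .
\]
If $h^l$ is the lowest power of $h$ in $\Phi$, then $(q+2)s+4\sigma l=0$. But $2l\ge s$,
because $y'^s$ divides $F_0|_{y=0}$. So $(k+2)s\le0$ and $s=0$. The last displayed equation now
says that $\Phi$ depends only on $x'^2-h$. Thus $F_0$ is a function of $T$, which is excluded.
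$\square$

\section{Proof of Lemma \ref{L5}}
\label{appC}

Here $G_0\equiv0$, so we go to second order in the potential. Let $\ell_1=z+\lambda_1w$,
$\ell_2=w+\lambda_2z$ and $v_i=D\ell_i$. Up to the common factor $\binom kb\ne0$, the two terms
$U_i$ of $U$ are the coefficients of $\lambda_i^b$ in $\ell_i^k$. Let $\chi_i$ be the
corresponding coefficients in $\ell_i^{k+1}/[(k+1)v_i]$. Then $\chi=\chi_1+\chi_2$ satisfies
$D\chi=U$.

The canonical transformation $\exp(\epsilon\{\chi,\cdot\})$ takes $T-\epsilon U$ to
$T-\frac12\epsilon^2\{\chi,U\}+O(\epsilon^3)$. We apply it to the integral $\sum\epsilon^jF_j$.
At order $\epsilon^2$, the argument of Lemma \ref{L2} gives
\[
\{F_0,W_2\}=0,\qquad W_2=\oint\{\chi,U\}\,d\tau ,
\]
where the Pochhammer loop encloses the points $z=0$ and $w=0$ of a straight line.

Each term $\{\chi_i,U_i\}$ is holomorphic at one of these two points and does not contribute.
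For the cross terms we integrate by parts and use
$v_2\ell_1-v_1\ell_2=(1-\varrho)L$, where $\varrho=\lambda_1\lambda_2$. By (\ref{poch}), $W_2$
is a non-zero multiple of the coefficient of $\lambda_1^b\lambda_2^b$ in
\[
\frac{1+\varrho}{v_1v_2}\oint\ell_1^k\ell_2^k\,d\tau\;\propto\;
\frac{L^{2k+1}}{T^{k+2}}\,
\frac{(1+\varrho)(1-\varrho)^{2k+1}}{[(1+\lambda_1\xi)(1+\lambda_2/\xi)]^{k+2}} .
\]
That coefficient is $L^{2k+1}T^{-k-2}$ times the coefficient of $\varrho^b$ in
\[
(1+\varrho)(1-\varrho)^{2k+1}\,{}_2F_1(k+2,k+2;1;\varrho)
=\frac{1+\varrho}{(1-\varrho)^2}\sum_{j\ge0}\binom{k+1}{j}^2\varrho^j ,
\]
where we used Euler's transformation. Every coefficient on the right is positive. Hence
$\{F_0,L\}=0$, so that $F_0\propto L^sT^l$ with $s>0$, and $\nu=0$. Lemma \ref{L3} then shows
that $\Delta$ is real and $\delta\le0$. This contradicts $\Upsilon=(k-2b)^2>0$. $\square$

\section{Proof of Lemma \ref{L6}}
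\label{appD}

The strategy is that of \cite{Combot}, where $V_*=1$ with integer $k$, and several potentials
with $k=-1$, are treated for meromorphic integrals. We work on $\Ham=1$, in coordinates which
separate $V_*$. After a change of time the motion is the zero-energy motion of the Lagrangian
$X_\eta^2-Y_\eta^2+\mathcal U$, where
\begin{equation}
X_\eta^2-Y_\eta^2=\mathcal U=A(X)-\omega^2Y^2+b(X)Y^N+O(Y^{N+1}).
\end{equation}
On the solution $Y=0$ we put $v=\sqrt{1+r^k}$. The data are as follows, with the last column
given up to a non-zero constant.
\begin{center}
\begin{tabular}{ccccc}\hline\hline
$V_*$ & $(X,Y)$ & $\omega$ & $d\eta$ & $b\,d\eta$\\ \hline
$1$ & $(\ln r,\theta)$ & $0$ & $r^{-2}dr/v$ & $r^k\,dr/v$\\
$\cosh^k\theta$ & $(x,y)$ & $0$ & $dr/v$ & $r^{k-N}dr/v$\\
$\cosh^{2k+2}(\theta/2)$ & (\ref{parab}) & $1$ & $dr/(2rv)$ & $r^{k-N/2}dr/v$\\
part (b) & $(x,y)$ & $\omega$ & $dr/v$ & $r^{2-N}dr/v$\\ \hline\hline
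\end{tabular}
\end{center}
The Taylor coefficients of $F$ in $(Y,Y_\eta)$ are single-valued on the Riemann surface
$\mathcal C$ of $(\ln r,v)$. Let $F^{(d)}$, of degree $d$, be the first non-constant term. In
part (a) we use two closed loops on $\mathcal C$: the Pochhammer loop $\Gamma_0$ around
$v=\pm1$, and its conjugate $\Gamma_1$ by one turn around $v=1$.

\subsection{The first two rows}

We have $r^{j-1}dr/v=\frac2k(v^2-1)^{j/k-1}dv$. The forms $d\eta$ and $b\,d\eta$ have
$j=-1,\,k+1$ in the first row and $j=1,\,k+1-N$ in the second. Under the hypotheses of (a),
their periods on $\Gamma_0$ are non-zero by (\ref{poch}). On $\Gamma_1$ the periods are
multiplied by $e^{2\pi ij/k}$, and this factor is different for the two forms. Hence
$(b-C)\,d\eta$ is not exact on $\mathcal C$ for any constant $C$.

Since $\eta$ has a non-zero period, the single-valued polynomial integrals of $Y_{\eta\eta}=0$
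are the polynomials in $Y_\eta$. So we may take $F^{(d)}=Y_\eta^d$. The full equation is
$Y_{\eta\eta}=-\frac N2bY^{N-1}+\dots$, so we can subtract powers of $Y_\eta$ from $F$ until
the remainder starts at degree $d+N-2$. Write its term of that degree as
$\sum_jh_jY^jY_\eta^{d+N-2-j}$. Conservation of $F$ gives
\[
\frac{dh_j}{d\eta}+(j+1)h_{j+1}=\begin{cases}\frac12Nd\,b,&j=N-1,\\ 0,&j\ne N-1.\end{cases}
\]
Thus $h_N$ is a polynomial in $\eta$. Being single-valued, it is constant. The equation for
$h_{N-1}$ then makes some $(b-C)\,d\eta$ exact, which is a contradiction.

\subsection{The third row}

Here $e^{2k\eta}=(v-1)/(v+1)$, and the linearised solutions are $Y=c_+e^\eta+c_-e^{-\eta}$.
They are single-valued along $\Gamma_0$ and $\Gamma_1$. Let $K_i=\oint_{\Gamma_i}bY^Nd\eta$.
The coefficients of $c_\pm^N$ in $K_0$ are proportional to
\begin{equation}
\oint(v\mp1)^{1/k}(v\pm1)^{(1-N)/k}dv\ne0 , \label{cN}
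\end{equation}
again by (\ref{poch}). Put $J=Y_\eta^2-Y^2=-4c_+c_-$.

Let $k$ be irrational. A loop with winding numbers $+1$ and $-1$ about $v=1$ and $v=-1$ is
closed on $\mathcal C$ and multiplies $e^\eta$ by $e^{2\pi i/k}$. So the single-valued
polynomial integrals of the linearised equation are the polynomials in $J$. The full equation
gives $J_\eta=-NbY^{N-1}Y_\eta+\dots$, and as before we subtract a polynomial in $J$ until the
remainder starts at degree $d+N-2$. Along a linearised solution, the derivative of that term is
a non-zero multiple of $J^{d/2-1}bY^{N-1}Y_\eta$. Therefore
$\oint_{\Gamma_0}bY^{N-1}Y_\eta\,d\eta=0$ for all $c_\pm$. The coefficient of $c_+^N$
contradicts (\ref{cN}).

Now let $N=4<k$. We follow the solutions near $Y=0$ around $\Gamma_i$, using $X$ as the
independent variable. The return map preserves $F$. For $V=V_*$ we have $X_\eta^2=A+J$, and the
return map is the linear flow for the time $\oint dX/\sqrt{A+J}=O(J)$. The term $bY^4$ first
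changes the map at third order. So the return map is the identity, plus the Hamiltonian vector
field of a non-zero multiple of $\tilde K_i=K_i+C_iJ^2$, plus higher terms, where the $C_i$ are
constants. It follows that $\{F^{(d)},\tilde K_i\}=0$.

By Euler's identity, two binary forms with zero bracket have proportional powers. Hence
$\tilde K_0$ and $\tilde K_1$ are proportional. But passing from $\Gamma_0$ to $\Gamma_1$
multiplies the non-zero coefficients of $c_+^4$ and $c_-^4$ by $e^{2\pi i/k}$ and
$e^{-6\pi i/k}$. These factors differ for $k>4$, which is a contradiction.

\subsection{Dust}

Now $x=\sinh\eta$ and $Y=c_+e^{\omega\eta}+c_-e^{-\omega\eta}$. Since $k$ and $s$ are
integers, $F$ is single-valued on small loops around $\eta=0$ and $\eta=i\pi$. For $V=V_*$ the
equations are linear, and the return maps of these loops are the identity. As above, the two
forms
\[
K_l=\mathop{\rm Res}_{\eta=i\pi l}\;\frac{Y^N}{\sinh^{N-2}\eta},\qquad l=0,1,
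\]
commute with $F^{(d)}$ and so are linearly dependent. Put $\mu_j=\omega(2j-N)$ for
$0\le j\le N$. Using $e^{2\eta}$ as the variable, we find that the coefficient of
$c_+^jc_-^{N-j}$ in $K_l$ is
\[
(-1)^{lN}e^{i\pi l\mu_j}\,2^{N-3}\binom Nj\binom{(\mu_j+N)/2-2}{N-3}.
\]
It can vanish only if $\mu_j\equiv N\pmod2$. By linear dependence, the $\mu_j$ for which it
does not vanish are congruent modulo $2$. So the progression $\mu_j$, which has step $2\omega$
and at least four terms, fills at most two classes modulo $2$. This gives $2\omega\in\Z$, that
is $\omega=\frac12$, contrary to the hypothesis. $\square$

\end{document}
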